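# A short proof of the existence of fast-diffusion ground states on Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Fetecau and Park proved that a free energy combining fast diffusion and nonlocal attraction has a minimizer on a Cartan–Hadamard manifold, possibly of unbounded curvature, when the attraction grows fast enough. We give a short proof of their full theorem. After a change of variables, the mass, the centre of mass and the entropy are all weak-\* continuous linear functionals, so the Banach–Alaoglu theorem produces the minimizer. No Carlson–Levin inequality, truncation or tail estimate is needed. We also show that their exponent is sharp on hyperbolic space.

## 1. The theorem

Let $M$ be an $n$-dimensional Cartan–Hadamard manifold, that is, a complete, simply connected Riemannian manifold of non-positive sectional curvature. Write $d$ for its distance and $V$ for its volume measure. Fix $o\in M$ and $0<q<1$, and put $r(x)=d(o,x)$.

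For a probability measure $\mu$ whose absolutely continuous part is $\rho V$, define
$$
H(\mu)=\int_M\rho^q\,dV,\qquad I(\mu)=\iint h(d(x,y))\,d\mu(x)\,d\mu(y),\qquad E(\mu)=\frac{I(\mu)}2-\frac{H(\mu)}{1-q}.
$$
We set $E(\mu)=+\infty$ when $I(\mu)=+\infty$. The admissible class $\mathcal P_o$ consists of the probability measures with
$$
\int r\,d\mu<\infty,\qquad \int\log_o x\,d\mu(x)=0,
$$
where $\log_o=\exp_o^{-1}$.

**Theorem 1** (Carrillo–Fetecau–Park). *Let $c:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing, and suppose that the sectional curvatures at each $x\in M$ are at least $-c(r(x))$. Put*
$$G(t)=\int_0^t\sqrt{c(s)}\,ds .$$
*Let $h:[0,\infty)\to[0,\infty)$ be lower semicontinuous, and suppose that*
$$
\liminf_{t\to\infty}h(t)\,e^{-\lambda G(t)}>0\qquad\text{for some }\lambda>\frac{(n-1)(1-q)}{q}. \tag{1}
$$
*Then the infimum of $E$ on $\mathcal P_o$ is finite and is attained.*

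This is the main result of [3], Theorem 6.2 there. The case of constant $c$ is [3, Theorem 5.1]. In [3], $h$ is assumed non-decreasing with $h(0)=0$. We use only the consequence $h\ge0$.

### Previous work

On $\mathbb R^n$ with $h(t)=t^\beta/\beta$ and $\beta>0$, Carrillo, Delgadino, Dolbeault, Frank and Hoffmann [2, Theorem 3] showed that the energy is bounded below exactly when $q>n/(n+\beta)$, and that it then has a minimizer. Their proof uses the Carlson–Levin inequality.

The only earlier proof of Theorem 1 that I know is the one in [3], which carries this approach over to manifolds. It consists of:

1. variable-curvature Jacobian bounds and an ODE estimate from [7], together with a further ODE comparison (Lemma 6.1 and Appendix A);
2. generalized Carlson–Levin inequalities, obtained by splitting $M$ at a radius and optimizing that radius (Lemmas 4.1 and 6.2, Appendix B);
3. a convexity inequality for centred measures (Proposition 4.1);
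4. tightness of minimizing sequences (Propositions 5.1 and 6.1);
5. semicontinuity of the entropy, obtained by applying a general theorem on convex functionals of measures [9, Proposition 7.7] on balls and Carlson–Levin outside them (Propositions 5.2 and 6.2);
6. a truncation argument showing that the centre of mass is preserved in the limit (Lemma 5.1).

### What is new

The contribution is a simpler proof. For an explicit weight $w$, we work with the pair
$$\nu=w\mu,\qquad u=(w\rho)^q .$$
In these variables $H(\mu)=\int u\,w^{-q}\,dV$ is a bounded linear functional of $u\in L^{1/q}$. The mass and the centre of mass are integrals against $\nu$ of functions that vanish at infinity.

One extraction of a weak-\* convergent subsequence therefore replaces items 4–6, including the general semicontinuity theorem. Item 2 becomes a single use of Hölder's inequality. Item 1 becomes one integration of Bishop's constant-curvature bound. Bounded and unbounded curvature are handled at the same time.

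I keep the direct method and the idea of item 3 from [3]; that inequality is reproved in two lines in (5)–(6). The Jacobian bound (3) is known from [7] and is also reproved. The weighted Hölder bound (7) is standard on $\mathbb R^n$ (see, for example, [6, Lemma A.4]), and passing to a power of a density to gain weak compactness is a familiar device. No result of [3] is assumed.

Section 4, which is independent of the proof, contains one new result: the exponent in (1) is sharp on hyperbolic space, and the theorem fails at the endpoint.

## 2. Textbook tools

Besides the inequalities of Hölder and Jensen and the Banach–Alaoglu theorem, the proof uses three classical facts.

**(A) Cartan–Hadamard and Rauch** [5, Chapter 1]. The map $\log_o:M\to T_oM$ is a $1$-Lipschitz diffeomorphism, and $|\log_o x|=r(x)$.

**(B) Bishop's comparison** [4, §III.4]. In polar coordinates $x=\exp_o(t\xi)$, write $dV=J(t,\xi)\,dt\,d\xi$. Then $J(t,\xi)/t^{n-1}\to1$ as $t\to0$. If $k>0$ and the sectional curvatures are at least $-k^2$ along the geodesic segment from $o$ to $\exp_o(t\xi)$, then
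$$\partial_t\log J(t,\xi)\le(n-1)\,k\coth(kt).$$

**(C) Weak convergence of products** [1, §2]. Suppose that probability measures $\mu_j$ on $M$ converge weakly to $\mu$, meaning against all bounded continuous functions. Then $\mu_j\otimes\mu_j\to\mu\otimes\mu$ weakly. Consequently, for every lower semicontinuous $F\ge0$,
$$\iint F\,d\mu\,d\mu\le\liminf_j\iint F\,d\mu_j\,d\mu_j .$$

## 3. Proof of Theorem 1

### Step 1. The weight

Put $\Phi=e^{\lambda G}$ and $w=\Phi\circ r$. Since $c$ is non-decreasing, $G$ is convex and $G(t)\ge\sqrt{c(0)}\,t$. Hence $\Phi$ is increasing and convex, $\Phi\ge 1$, and $\Phi(t)/t\to\infty$. By (1) and $h\ge0$, there is a constant $C$ such that
$$
\Phi\le C(1+h)\quad\text{on }[0,\infty). \tag{2}
$$

For each $t>0$, apply (B) with $k=\sqrt{c(t)}$. Since $\coth s\le1+1/s$, this gives
$$\partial_t\log\bigl(J/t^{n-1}\bigr)\le(n-1)\sqrt{c(t)}.$$
Integrating from $0$, we obtain
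$$
J(t,\xi)\le t^{n-1}e^{(n-1)G(t)}. \tag{3}
$$
The number $\eta=\lambda q/(1-q)-(n-1)$ is positive, so
$$
\int_M w^{-q/(1-q)}\,dV\le|\mathbb S^{n-1}|\int_0^\infty t^{n-1}e^{-\eta G(t)}\,dt<\infty . \tag{4}
$$
Thus $w^{-q}\in L^{1/(1-q)}(V)$. Let $A$ be its norm.

### Step 2. The a priori bound

Let $\mu\in\mathcal P_o$. By the centring condition and (A), every $x\in M$ satisfies
$$
r(x)=\Bigl|\int(\log_o x-\log_o y)\,d\mu(y)\Bigr|\le\int d(x,y)\,d\mu(y). \tag{5}
$$
Apply $\Phi$, use Jensen's inequality, and integrate in $x$. With (2), this yields
$$
\int w\,d\mu\le\iint\Phi(d(x,y))\,d\mu(x)\,d\mu(y)\le C\bigl(1+I(\mu)\bigr). \tag{6}
$$
Hölder's inequality now gives
$$
H(\mu)=\int(w\rho)^q\,w^{-q}\,dV\le A\Bigl(\int w\,d\mu\Bigr)^q\le AC^q\bigl(1+I(\mu)\bigr)^q . \tag{7}
$$
So if $I(\mu)$ is finite, then $H(\mu)$ is finite and
$$
E(\mu)\ge\frac{I(\mu)}2-\frac{AC^q}{1-q}\bigl(1+I(\mu)\bigr)^q .
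$$
Since $q<1$, the energy is bounded below on $\mathcal P_o$, and an upper bound on $E(\mu)$ gives an upper bound on $I(\mu)$. By (6), it also bounds $\int w\,d\mu$. Finally, $\delta_o\in\mathcal P_o$ has finite energy, so $\inf_{\mathcal P_o}E$ is finite.

### Step 3. Passing to the limit

Let $\mu_j\in\mathcal P_o$ be a minimizing sequence with finite energies and absolutely continuous parts $\rho_jV$. Put
$$\nu_j=w\mu_j,\qquad u_j=(w\rho_j)^q .$$
We have $\int u_j^{1/q}\,dV\le\nu_j(M)$, and $\nu_j(M)$ is bounded by Step 2. So $(\nu_j)$ is bounded in $C_0(M)^*$ and $(u_j)$ is bounded in $L^{1/q}=(L^{1/(1-q)})^*$.

Both preduals are separable. By Banach–Alaoglu, along a subsequence,
$$\nu_j\overset{*}{\rightharpoonup}\nu\ge0\ \text{ in }C_0(M)^*,\qquad u_j\rightharpoonup u\ge0\ \text{ in }L^{1/q}.$$
Define $\mu=w^{-1}\nu$, and let $\rho V$ be its absolutely continuous part.

*Constraints and interaction.* If $f$ is continuous and $f/(1+r)$ is bounded, then $f/w\in C_0(M)$. Hence $f$ is $\mu$-integrable and
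$$\int f\,d\mu_j=\int\frac fw\,d\nu_j\longrightarrow\int\frac fw\,d\nu=\int f\,d\mu .$$
Taking for $f$ the functions $1$, $r$ and the components of $\log_o$ shows that $\mu\in\mathcal P_o$. Taking all bounded continuous $f$ shows that $\mu_j\to\mu$ weakly. By (C),
$$
I(\mu)\le\liminf_j I(\mu_j). \tag{8}
$$

*Entropy.* Let $0\le f\in C_0(M)$. Then $f^qu_j\rightharpoonup f^qu$ in $L^{1/q}$. The norm is weakly lower semicontinuous, so
$$
\int f\,u^{1/q}\,dV\le\liminf_j\int f\,w\rho_j\,dV\le\lim_j\int f\,d\nu_j=\int f\,d\nu .
$$
Thus $u^{1/q}V\le\nu=w\mu$ as measures. Comparing absolutely continuous parts gives $u\le(w\rho)^q$ almost everywhere. By (4), we may test the weak convergence of $u_j$ against $w^{-q}$:
$$
H(\mu_j)=\int u_j\,w^{-q}\,dV\longrightarrow\int u\,w^{-q}\,dV\le H(\mu). \tag{9}
$$

By (8) and (9), $E(\mu)\le\lim_jE(\mu_j)=\inf_{\mathcal P_o}E$. Since $\mu\in\mathcal P_o$, it is a minimizer. $\qquad\blacksquare$

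**Remark.** Steps 2 and 3 do not use the lower curvature bound. They prove existence on any Cartan–Hadamard manifold, for any lower semicontinuous $h:[0,\infty)\to[0,\infty)$, provided (2) holds for some convex, non-decreasing, superlinear $\Phi\ge1$ with
$$\int_M\Phi(r)^{-q/(1-q)}\,dV<\infty .$$

## 4. The exponent is sharp

From now on $n\ge2$ and $\omega=|\mathbb S^{n-1}|$. We use the classical counterpart of (B).

**(D) Lower Jacobian bound** ([4, §III.4] for constant $c$, and [8] in general). Suppose the sectional curvatures at each $x$ are at most $-c(r(x))$, where $c$ is positive and continuous. Then $J(t,\xi)\ge\psi(t)^{n-1}$, where $\psi''=c\psi$, $\psi(0)=0$ and $\psi'(0)=1$.

For curvature at most $-k^2$ and non-decreasing $h$, it is shown in [3, Theorem 3.1] that $E$ is unbounded below on the set of all probability measures if
$$h(t)=o\bigl(e^{k(n-1)(1-q)t/2}\bigr).$$
Even in constant curvature, this leaves a gap between the exponents $(n-1)(1-q)/2$ and $(n-1)(1-q)/q$. The next theorem closes it. Its test measures, a critical tail plus a Dirac mass, adapt the Euclidean ones in [2, Proposition 4].

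**Theorem 2.** *Suppose the sectional curvatures of $M$ are at most $-k^2$, where $k>0$, and put $\alpha=k(n-1)(1-q)/q$. Let $h:[0,\infty)\to[-\infty,\infty)$ be Borel, and suppose that $h(t)\le Ce^{\alpha t}$ for some $C>0$ and all $t\ge0$. Then $\inf_{\mathcal P_o}E=-\infty$.*

*Proof.* By (D), there is $\kappa>0$ such that $J(t,\xi)\ge\kappa e^{(n-1)kt}$ for $t\ge1$. For $R>0$, define in polar coordinates
$$\rho_R(t,\xi)=\frac{e^{-\alpha t}}{\omega R\,J(t,\xi)}\,\mathbf 1_{[1,R+1]}(t).$$
Then $\int e^{\alpha r}\rho_R\,dV=1$, so $\rho_R$ has mass at most $1$. Place the remaining mass at $o$ to obtain a compactly supported probability measure $\mu_R$. Since $\rho_RJ$ does not depend on $\xi$, we have $\mu_R\in\mathcal P_o$.

The triangle inequality gives
$$I(\mu_R)\le C\Bigl(\int e^{\alpha r}\,d\mu_R\Bigr)^2\le4C.$$
On the other hand, since $\alpha q=k(n-1)(1-q)$,
$$
H(\mu_R)=(\omega R)^{-q}\int_1^{R+1}\!\!\int_{\mathbb S^{n-1}}e^{-\alpha qt}J^{1-q}\,d\xi\,dt\ge(\kappa\omega R)^{1-q}.
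$$
Hence $E(\mu_R)\to-\infty$ as $R\to\infty$. $\qquad\blacksquare$

Theorems 1 and 2 together give the exact threshold.

**Corollary 3.** *On hyperbolic space $\mathbb H^n$ of curvature $-1$, let $h(t)=e^{\lambda t}-1$ with $\lambda>0$. If $\lambda>(n-1)(1-q)/q$, then $E$ has a minimizer in $\mathcal P_o$. Otherwise $E$ is unbounded below on $\mathcal P_o$.*

## Appendix. The remaining nonexistence statements of [3]

For completeness we prove the other nonexistence statements in [3, Theorems 3.1 and 6.1]. The test measures are those of [3], and I claim no novelty here.

Let $h:[0,\infty)\to[-\infty,\infty)$ be non-decreasing. The uniform probability measure on the ball $B_R$ about $o$ has energy at most
$$
\frac{h(2R)}2-\frac{V(B_R)^{1-q}}{1-q}. \tag{10}
$$

*Blow-up.* If $h(0+)=-\infty$, then (10) tends to $-\infty$ as $R\to0$.

*Spreading.* Let $c$ and $\psi$ be as in (D), and put $G(t)=\int_0^t\sqrt c$. Assume that $c^{-3/2}\,\overline Dc\to0$ at infinity, where $\overline D$ is the upper derivative. Assume also that, for some $\delta>0$ and $0<\varepsilon<1$,
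$$h(t)=o\bigl(e^{(1-\varepsilon)(n-1)(1-q)\,G(t/2-\delta)}\bigr).$$
We show that (10) tends to $-\infty$ as $R\to\infty$.

Put $a=1/(1-\varepsilon)$ and $F=\psi/\psi'-a\,c^{-1/2}$. Then $F$ is continuous and
$$\overline DF=1-c\,(\psi/\psi')^2+\tfrac a2\,c^{-3/2}\,\overline Dc .$$
For large $t$, this is at most $(1-a^2)/2<0$ wherever $F>0$. In that range $F$ cannot stay positive forever, and it cannot become positive again once it is non-positive.

So eventually $F\le0$, that is, $\psi'/\psi\ge(1-\varepsilon)\sqrt c$. Hence $\psi\ge\kappa e^{(1-\varepsilon)G}$ for large $t$, with some $\kappa>0$. By (D) and $\psi'\ge1$,
$$V(B_R)\ge\omega\delta\,\psi(R-\delta)^{n-1}\to\infty .$$
It follows that $h(2R)=o\bigl(V(B_R)^{1-q}\bigr)$, so (10) tends to $-\infty$. $\qquad\blacksquare$
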